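\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\DeclareMathOperator\Aff{Aff}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\im{im}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\rank{rank}
\newcommand\kk{\Bbbk}
\newcommand\bp{\mathbf p}
\newcommand\ZZ{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\tq{\widetilde q}
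\newcommand\inv{^{-1}}
\newcommand\qas{\kk_\bp[u_1,\dots,u_t]}
\newcommand\qmn{\cO_q(M_N(\kk))}

\title{The rank of a pointed Hopf algebra acting on a quantum algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest rank of a finite-dimensional pointed Hopf algebra acting linearly and inner faithfully on any given quantum affine space at roots of unity. In $t$ variables it is $\max\{3(t-1),4(t-2),\lfloor t^2/4\rfloor\}$, except for three algebras, on which it is larger by one. For $N\times N$ quantum matrices at a root of unity $q\neq\pm1$, with $N\geq3$, it is $4(N-1)$. This answers a question of Cline and Gaddis.
\end{abstract}

\maketitle

\section{Introduction}

When the parameters of a quantum affine space are sufficiently generic, every action of a finite-dimensional Hopf algebra on it comes from a group \cite{EW}. At roots of unity there are further symmetries, given by skew derivations. The rank of a pointed Hopf algebra counts its nontrivial skew-primitive elements, so a bound on the rank says how many such symmetries can coexist in a finite quantum group.

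Following the classification of Taft algebra actions on quantum planes by Gaddis, Won, and Yee \cite{GWY}, Cline and Gaddis \cite{CG} found such bounds for bosonizations of quantum linear spaces. Assuming that the parameters of both algebras have order at least three, they proved that the rank is at most $2(t-1)$ for a quantum affine space in $t$ variables. For $N\times N$ quantum matrices their bound is $2(N-1)$ if $N\geq3$, and $3$ if $N=2$. They asked whether these bounds hold for all finite-dimensional pointed Hopf algebras \cite[Question 6.1]{CG}, and suggested that the restrictions on the parameters might be removable. Related work treats actions on other algebras \cite{EN,GW} and individual skew derivations \cite{Jo}, but we know of no progress on this question.

We show that all three bounds fail, and we find the correct ones for quantum affine spaces and for $N\geq3$. For quantum affine spaces the upper bound carries no hypothesis on the parameters or on the group of grouplike elements. It grows quadratically, and it is attained whenever the parameters are roots of unity. The bound $2(t-1)$ does hold for every pointed Hopf algebra whose group has order prime to $6$.

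As in \cite{CG}, we record skew derivations as arrows between generators. The new observation is that the resulting labelled quiver determines the Dynkin diagram of the braiding, independently of the parameters. Heckenberger's classification \cite{H} then turns the question into an extremal problem about quivers. This suffices when no parameter is $\pm1$. In general, non-abelian reflection groups appear, and we also use the results of Heckenberger and Vendramin \cite{HV1,HV2} and of the preprints \cite{AHV,AAHLRV}. They leave open one Nichols algebra, over the reflection group $G_{16}$. We prove that it is infinite-dimensional by the semisimplification method of \cite{AAHLRV}.

\section{Preliminaries}

The field $\kk$ is algebraically closed of characteristic zero.

\subsection{Quantum algebras}
Let $\bp=(p_{ij})$ satisfy $p_{ii}=p_{ij}p_{ji}=1$. The {\sf quantum affine space} $\qas$ has relations $u_iu_j=p_{ij}u_ju_i$. The {\sf quantum matrix algebra} $\qmn$ is generated by the entries of an $N\times N$ matrix $(Y_{ij})$, each of whose $2\times2$ submatrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ satisfies
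\begin{equation}\label{eq.mat}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\quad ad-da=\hat q\,bc,
\end{equation}
where $\hat q=q-q\inv$.

Let $A$ be one of these algebras and $V$ its degree one part. Automorphisms and skew derivations always preserve the grading, and we identify them with their restrictions to $V$. For $w\in V$ and $f\in V^*$, we write $w\otimes f$ for the map $v\mapsto f(v)w$.

For an automorphism $g$ of finite order, $\Der_g$ is the space of maps $x$ with $x(yy')=g(y)x(y')+x(y)y'$. Conjugation by $g$ is diagonalizable on $\Der_g$. If $gxg\inv=\lambda x$, we call $\lambda$ the {\sf label} of $x$. Let $\Der'_g$ be the span of the elements with label different from $1$.

\subsection{Pointed Hopf algebras}
Our reference is \cite{AS}. Let $H$ be a finite-dimensional pointed Hopf algebra. For $g\in G(H)$, let $P_{g,1}=\{x:\Delta(x)=g\otimes x+x\otimes1\}$. Then $P_{g,1}=\kk(1-g)\oplus W_g$, where $W_g$ is the sum of the eigenspaces of conjugation by $g$ with eigenvalue different from $1$. The {\sf infinitesimal braiding} $W=\bigoplus_gW_g$ is a Yetter--Drinfeld module, with braiding $c(x\otimes y)=g\cdot y\otimes x$ for $x\in W_g$. Its Nichols algebra $\cB(W)$ is finite-dimensional. The {\sf rank} of $H$ is
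\[\rank H=\dim W=\dim H_1/\dim H_0-1,\]
where $(H_n)$ is the coradical filtration. This agrees with \cite{KR,CG}, but we do not assume that $H_1$ generates $H$.

The elements $g$ with $W_g\neq0$ are the {\sf degrees} of $W$, and they form its {\sf support}. If a set $Y$ of degrees is closed under conjugation by its own elements, then $\bigoplus_{g\in Y}W_g$ is a Yetter--Drinfeld module over $\langle Y\rangle$, again with finite-dimensional Nichols algebra.

A braiding of the form $c(x_a\otimes x_b)=q_{ab}x_b\otimes x_a$ has a {\sf Dynkin diagram}. Its vertices $a$ have labels $q_{aa}$, and $a\neq b$ are joined by an edge with label $\tq_{ab}=q_{ab}q_{ba}$ when $\tq_{ab}\neq1$. The following properties are read off from the tables in \cite{H}.

\begin{proposition}[Heckenberger]\label{prop.diag}
The Dynkin diagram of a finite-dimensional Nichols algebra of diagonal type satisfies the following.
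\begin{enumerate}[label=\textup{(D\arabic*)}]
\item If $a$ and $b$ are adjacent, then $q_{aa}\tq_{ab}q_{bb}\neq1$.
\item In a triangle, some vertex has label $-1$, the product of the edge labels is $1$, and the product of the vertex labels is not $1$.
\item Each vertex has at most three neighbors. There is no cycle, induced or not, of length at least four.
\item If a vertex is joined by edges with a common label to three pairwise non-adjacent vertices of label $-1$, then it has label $-1$.
\end{enumerate}
\end{proposition}

In general, write $W$ as a sum of simple modules over the group $G$ generated by its support. Two summands $M,M'$ are {\sf linked} if $c^2\neq\mathrm{id}$ on $M\otimes M'$. If they are not linked, then each degree of $M'$ commutes with each degree $g$ of $M$ and acts on $M_g$ by a scalar. A {\sf component} $C$ is the sum of the summands in a connected component of the linking graph. Let $G_C$ be generated by the support of $C$. The groups $G_C$ commute with one another, and the summands of $C$ remain simple over $G_C$. We call $C$ {\sf non-abelian} if $G_C$ is.

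Below, $\Aff(r,e)$ is the rack $\mathbb F_r$ with $x\triangleright y=(1-e)x+ey$.

\begin{proposition}\label{prop.nonab}
Let $C$ be a non-abelian component with $\dim\cB(C)<\infty$.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item \cite{HV1,HV2} If $C$ is not simple, then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dim C\leq6$, and exactly one summand has dimension greater than two. The support contains a central element of $G_C$, or a two-element conjugacy class whose members have non-central squares.
\item All summands have dimension at most two. Those of dimension two have two-element supports and label $-1$. Two of them are linked exactly when their supports do not commute, and their linking graph is a Dynkin diagram of type $A$, $D$, or $E$. There are at most two one-dimensional summands in type $A_2$, at most one in type $A_r$ with $r\geq3$, and none otherwise.
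\end{enumerate}
\item \cite[Theorem 1.2]{AHV} If $C$ is simple and $G_C$ is solvable, then $\dim C_g=1$ for each degree $g$. As a rack, the support is the tetrahedral rack of size four, the class of transpositions or of $4$-cycles in $S_4$, or one of $\Aff(3,2)$, $\Aff(5,2)$, $\Aff(5,3)$, $\Aff(7,3)$, $\Aff(7,5)$.
\item \cite[Theorem 1.1]{AAHLRV} The support is not isomorphic to the class of transpositions in $S_6$.
\end{enumerate}
\end{proposition}

\subsection{Hopf actions}
An {\sf action} of $H$ on $A$ is a module algebra structure. It is {\sf linear} if it preserves $V$, and {\sf inner faithful} if the only Hopf ideal annihilating $A$ is zero.

\begin{lemma}\label{lem.embed}
If $H$ acts linearly and inner faithfully on $A$, then $G(H)$ acts faithfully and $W$ embeds in $\bigoplus_{g\in G(H)}\Der'_g$ as a Yetter--Drinfeld module.
\end{lemma}

\begin{proof}
An element of $P_{g,1}$ that kills $V$ kills $A$ and generates a Hopf ideal, so it is zero. This applies to $1-g$ and to the elements of $W_g$.
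\end{proof}

\begin{lemma}\label{lem.realize}
Let $G$ be a finite group of automorphisms of $A$, and $W\subset\bigoplus_{g\in G}\Der'_g$ a Yetter--Drinfeld submodule. If a Hopf ideal of finite codimension in $T(W)\#\kk G$ kills $V$, then a finite-dimensional pointed Hopf algebra of rank at least $\dim W$ acts linearly and inner faithfully on $A$. If $\dim\cB(W)<\infty$ and all products of two elements of $W$ kill $V$, then $\cB(W)\#\kk G$ is such a Hopf algebra.
\end{lemma}

\begin{proof}
The Hopf algebra $T(W)\#\kk G$ acts on $A$, and a Hopf ideal that kills $V$ kills $A$. Divide by the largest such ideal. The quotient is pointed, and $G$ and each $\kk(1-g)\oplus W_g$ embed in it. For the last claim, the defining ideal of $\cB(W)$ lies in tensor degrees at least two, and every nonzero Hopf ideal of a pointed Hopf algebra contains a nonzero skew-primitive element.
\end{proof}

\subsection{Results}
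For $t\geq1$, set
\[R(t)=\max\{3(t-1),\,4(t-2),\,\lfloor t^2/4\rfloor\}=
\begin{cases}3(t-1)&t\leq5,\\4(t-2)&5\leq t\leq13,\\\lfloor t^2/4\rfloor&t\geq14.\end{cases}\]
Note that $R(t+1)-R(t)$ is always at least $3$, and is at least $4$ for $t\geq5$. In both statements below, $H$ is a finite-dimensional pointed Hopf algebra acting linearly and inner faithfully on $A$.

\begin{theorem*}[Theorem \ref{thm.affine} and Examples \ref{ex.sharp}--\ref{ex.two}]
Let $A=\qas$. Then $\rank H\leq R(t)$, unless $A$ is $\kk[u_1,u_2]$, $\kk_{-1}[u_1,u_2]$, or $\kk[u_1,u_2,u_3,u_4]$, in which case $\rank H\leq R(t)+1$. Whenever the $p_{ij}$ are roots of unity, some $H$ attains the bound for $A$.
\end{theorem*}

\begin{theorem*}[Theorem \ref{thm.matrix} and Example \ref{ex.matrix}]
Let $A=\qmn$ with $q\neq\pm1$ and $N\geq3$. Then $\rank H\leq4(N-1)$. Whenever $q$ is a root of unity, some $H$ attains this bound.
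\end{theorem*}

Section \ref{sec.add} gives smaller bounds for two classes of Hopf algebras, and Section \ref{sec.ques} describes the cases that remain open.

\section{Quantum affine spaces}

In this section $A=\qas$, with $\bp$ arbitrary. Indices $i\neq j$ are {\sf twins} if $p_{ij}=\pm1$ and $p_{ik}=p_{jk}$ for all $k\neq i,j$. They are {\sf even} twins if $p_{ij}=1$, and {\sf odd} twins otherwise. If $j$ has distinct twins $i$ and $k$, then $p_{ij}=p_{ik}=p_{jk}$. So the indices fall into twin classes, each purely even or purely odd; singletons count as even. A change of basis within an even class preserves the relations.

\subsection{Skew derivations}
A {\sf labelled arrow} $a=(j\to i;\lambda)$ consists of indices $i\neq j$ and a scalar $\lambda\neq0,1$. We attach to it the maps
\[x_a=u_i\otimes u_j^*,\qquad g_a(u_k)=p_{ik}p_{kj}\lambda^{-\delta_{jk}}u_k.\]
These are the trivial extensions of quantum plane actions in \cite{CG}; see also \cite{Jo}.

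\begin{lemma}\label{lem.der}
Let $g$ be an automorphism of finite order with $\Der'_g\neq0$. Then $g$ preserves the span of each twin class. If the bases of the even classes diagonalize $g$, then one of the following holds.
\begin{enumerate}
\item $g$ is diagonal, and $\Der'_g$ is spanned by the $x_a$ with $g_a=g$. The label of $x_a$ is that of $a$.
\item $g$ interchanges $\kk u_i$ and $\kk u_j$ for odd twins $i,j$, and preserves the other coordinate lines. The space $\Der'_g$ is spanned by elements of label $-1$ of the following kinds.
\begin{enumerate}
\item Maps $u_k\otimes f$ with $k\neq i,j$ and $f\in\kk u_i^*+\kk u_j^*$. Here $fg=-p_{kj}f$, and $g(u_l)=p_{kl}p_{lj}u_l$ for $l\neq i,j$.
\item A map, unique up to a scalar, that is invertible on $P=\kk u_i+\kk u_j$ and kills the other $u_l$. Here $g^2=-1$ on $P$, and $g$ fixes the other $u_l$.
\end{enumerate}
\end{enumerate}
\end{lemma}

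In case (2b), $g$ is a mystic reflection in the sense of \cite{KKZ}, and we call both $g$ and the derivation {\sf mystic}.

\begin{proof}
Suppose first that $g(u_i)=\alpha_iu_{\sigma i}$ for a permutation $\sigma$. Writing $x_i=x(u_i)$, we have $x\in\Der_g$ if and only if
\begin{equation}\label{eq.rel}
\alpha_iu_{\sigma i}x_j-p_{ij}x_ju_i=p_{ij}\alpha_ju_{\sigma j}x_i-x_iu_j\qquad(i\neq j).
\end{equation}
If $\sigma=1$, then $\Der_g$ is stable under the diagonal torus. It is therefore spanned by diagonal maps, which have label $1$, and by certain $u_i\otimes u_j^*$. By \eqref{eq.rel}, the latter occurs exactly when $\alpha_k=p_{ik}p_{kj}$ for all $k\neq j$. This gives (1).

In particular, $\Der_1$ is the algebra of block diagonal matrices whose blocks are the even classes and the single indices of odd classes. Every automorphism normalizes $\Der_1$, so it permutes these blocks (compare \cite{KKZ}). For each cycle of $r$ blocks, choose an eigenbasis of $g^r$ in one block and transport it by $g$. Then $g$ is monomial, and no cycle of $\sigma$ contains even twins.

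Assume $\sigma\neq1$. Comparing degrees in $u_i$ in \eqref{eq.rel} shows that
\begin{equation}\label{eq.kill}
\text{if $x\in\Der_g$, $\sigma i\neq i$, and $x_i=0$, then $x=0$.}
\end{equation}
Let $0\neq x\in\Der'_g$ have a label and be a weight vector for the diagonal matrices that are constant on the cycles of $\sigma$. Such elements span $\Der'_g$.

If the weight is nontrivial, then $x$ maps the span of one cycle $O$ to that of another and kills the remaining generators. By \eqref{eq.kill}, $O$ is the only nontrivial cycle, and $x_i=\eta_iu_k$ with $\eta_i\neq0$ for all $i\in O$. For $i,j\in O$, equation \eqref{eq.rel} reads
\[\eta_j(\alpha_iu_{\sigma i}-p_{ij}p_{ki}u_i)=\eta_i(p_{ij}\alpha_ju_{\sigma j}-p_{kj}u_j).\]
Thus $O=\{i,j\}$. Since $g$ is an automorphism, $i$ and $j$ are twins, necessarily odd. This equation and \eqref{eq.rel} for the pairs $(l,j)$ give (2a).

If the weight is trivial, then $x$ preserves the span of each cycle. The coefficients of the squares in \eqref{eq.rel} show that $x_j=\eta_ju_j+\eta_j'u_{\sigma j}$ whenever $\sigma j\neq j$. Suppose $\sigma$ moves both $i$ and some $j\notin\{i,\sigma i\}$. The terms of \eqref{eq.rel} containing $u_j$ give $x_i=\eta_j(1-g)(u_i)$. Then $x=\eta_j(1-g)$ by \eqref{eq.kill}, which has label $1$. Hence $\sigma=(i\,j)$, with $i,j$ odd twins. As its label is not $1$, the map $x$ kills the other $u_l$ and anticommutes with $g$ on $P$. Now \eqref{eq.rel} gives $\alpha_l=1$ for $l\neq i,j$, as well as $\alpha_i\alpha_j=-1$ and, up to a scalar, $x_i=u_i+\alpha_iu_j$ and $x_j=-\alpha_ju_i-u_j$. This is (2b).
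\end{proof}

\subsection{Quivers}
For $a=(j\to i;\lambda)$ and $b=(l\to k;\mu)$ we have $g_ax_bg_a\inv=q_{ab}x_b$, where $q_{ab}=p_{ik}p_{kj}p_{li}p_{jl}\lambda^{\delta_{jl}-\delta_{jk}}$. The parameters cancel in the product:
\begin{equation}\label{eq.edge}
\tq_{ab}=\lambda^{\delta_{jl}-\delta_{jk}}\mu^{\delta_{jl}-\delta_{il}}.
\end{equation}
Two arrows are {\sf parallel} if they have the same start and the same end. They are {\sf consecutive} if one ends where the other starts, and {\sf opposite} if each does. We write $d^+(v)$ and $d^-(v)$ for the numbers of arrows leaving and entering $v$.

\begin{definition}
A quiver without loops is {\sf admissible} if its arrows are the vertices of a graph satisfying (D3) and the following hold.
\begin{enumerate}[label=(Q\arabic*)]
\item There is no simple oriented cycle of length at least three, and an arrow with an opposite is parallel to no other arrow.
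\item Consecutive arrows that are not opposite are adjacent.
\item Any three parallel arrows span a connected subgraph.
\item If $d^+(v)\geq4$, no three arrows leaving $v$ are parallel. If $d^+(v)\geq5$, no two are.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.adm}
A set of labelled arrows with finite-dimensional Nichols algebra is admissible with respect to its Dynkin diagram. Opposite arrows in it have inverse labels.
\end{lemma}

\begin{proof}
We use \eqref{eq.edge} throughout; it gives (Q2) at once. Opposite arrows have $\tq_{ab}=(\lambda\mu)\inv$, so $\lambda\mu=1$ by (D1). In an oriented triangle the edge labels are the inverses of the vertex labels, contrary to (D2). Longer oriented cycles contradict (D3). Since parallel arrows have distinct labels, (Q1) follows.

Arrows with the same start have $\tq_{ab}=\lambda\mu$. This gives (Q3), because three distinct labels contain at most one inverse pair.

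Let $d^+(v)\geq4$, and group the arrows leaving $v$ according to the sets $\{\lambda^{\pm1}\}$. Arrows in different groups are adjacent. We claim that there is only one group (compare \cite{WZZ}). Otherwise, choose four arrows that are not all in one group. As they contain no $4$-cycle, three have labels in some $\{\lambda^{\pm1}\}$ and the fourth has a label $\mu\neq\lambda^{\pm1}$. By (D4), $\lambda\neq-1$. Two of the three share a label, say $\lambda$, and form a triangle with the fourth. Then (D2) gives $\mu=-1$ and $\lambda^4=1$, while (D1) gives $\lambda^4\neq1$. This proves the claim. If $\lambda\neq-1$, no label occurs three times, by (D2), so $d^+(v)=4$. Now (Q4) follows.
\end{proof}

\begin{proposition}\label{prop.count}
An admissible quiver with $t\geq1$ vertices has at most $R(t)$ arrows. If it has $z\geq2$ sinks, then it has at most $(t-z)\max\{4,z\}$ arrows.
\end{proposition}

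\begin{proof}
Let $\theta$ be the number of arrows and $z$ the number of sinks, that is, of vertices with $d^+=0$. A non-sink is a {\sf source} if $d^-=0$, and is {\sf inner} otherwise. For a non-sink $v$, let $e(v)$ be the number of arrows from $v$ to sinks, and put $o(v)=d^-(v)+e(v)$. Then $\theta=\sum o(v)$. By (Q1), a strongly connected component with $k$ vertices is a tree of opposite pairs, so it has $2(k-1)$ arrows.

Let $v$ be inner. Each arrow entering $v$ is adjacent to all but at most one of the arrows leaving $v$, and conversely. We draw two conclusions from (D3).

(i) \emph{If $d^+(v)\geq4$, then $d^+(v)=4$, and $v$ lies on an opposite pair $v\rightleftarrows v'$ with $d^-(v)=d^-(v')=1$. The same holds with $d^+$ and $d^-$ exchanged.} Indeed, an entering arrow has at most three neighbors, so it has an opposite and $d^+(v)=4$. Two entering arrows would have two common neighbors, giving a $4$-cycle. A second arrow entering $v'$ would be a fourth neighbor of $v'\to v$.

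(ii) \emph{We have $o(v)\leq4$. If $z\leq1$ and $o(v)=4$, then $d^+(v)=1$.} If $e(v)=0$, this follows from (i). Otherwise every entering arrow is adjacent to every arrow from $v$ to a sink. So one of $d^-(v),e(v)$ is $1$ and the other is at most $3$. If $e(v)=3$ and $z=1$, then (Q3) produces a $4$-cycle. If $d^-(v)=3$, a second arrow leaving $v$ would produce one.

By (Q4), a source has $o(v)\leq\max\{4,z\}$, and $o(v)\leq3$ if $z\leq1$. For $z\geq2$ we conclude that $\theta\leq(t-z)\max\{4,z\}\leq R(t)$.

Assume from now on that $z\leq1$. If $o\leq3$ everywhere, then $\theta\leq3(t-1)$. This is clear for $z=1$. For $z=0$ it follows by considering a strongly connected component that no arrow enters.

So suppose that $o(w)=4$ for some $w$. If $z=1$, then $d^+(w)=1$ by (ii). If $z=0$, then two vertices have $d^+=1$ by (i). Call $v$ {\sf big} if $d^+(v)\geq4$. In both cases,
\begin{equation}\label{eq.saving}
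\sum_{v\text{ not big}}(3-d^+(v))\geq4+z.
\end{equation}
The strongly connected component of a big vertex is a source or a pair as in (i). By (Q4) and (ii), the sum of $4-o(v)$ over it is at least $2$ if $z=1$, and at least $4$ if $z=0$. If there are two such components, then $\theta\leq4t-8$.

If there is at most one big vertex, it has $d^+\leq\max\{4,t-1\}$ by (Q4). Then \eqref{eq.saving} gives $\theta\leq\max\{3t-3,4t-8\}$.

It remains to treat exactly two big vertices $v\rightleftarrows v'$. Here \eqref{eq.saving} gives $\theta\leq3t-2-z$, which suffices unless $z=0$ and $t\leq5$. In that case, two parallel arrows from $v$ to a vertex $y$ would form a $4$-cycle with $v'\to v$ and any arrow leaving $y$. The same holds for $v'$. So $t=5$, and each of the other three vertices receives an arrow from both $v$ and $v'$. By (D3) these three have $d^+=1$, and $\theta=11<R(5)$.
\end{proof}

If there are no twins, for instance if all $p_{ij}\neq\pm1$ for $i\neq j$, the upper bound is now proved. Indeed, by Lemmas \ref{lem.embed} and \ref{lem.der}, $W$ is then isomorphic to the span of a set of labelled arrows.

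\subsection{Non-abelian components}
Let $W$ be as in Lemma \ref{lem.embed}, and let $G$ be generated by its support. Decompose the span of each even class into irreducible $G$-modules, and that of each odd class into the spans of the $G$-orbits of coordinate lines. We call these summands of $V$ {\sf pieces}. A piece is a {\sf line}, or else it has dimension at least two and is called {\sf even} or {\sf odd} according to its class.

By Lemma \ref{lem.der}, $\Der'_g$ is the sum of its intersections with the spaces $\Hom(U,U')$, for pieces $U,U'$. Yetter--Drinfeld modules over $G$ are semisimple. Replacing $W$ by an isomorphic copy, we may therefore assume that it is a direct sum of simple modules, each consisting of maps from one piece $U$, its {\sf domain}, to one piece $U'$, its {\sf target}. Let $x\neq0$ be an element of degree $g$ of such a summand. The formulas for $g$ in Lemma \ref{lem.der} give the following.
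\begin{enumerate}[label=(P\arabic*)]
\item $g$ is scalar on every piece other than $U$ and $U'$. If $U=U'$, these scalars are $1$.
\item If $U\neq U'$, then $g$ is scalar on $U'$ unless $U'$ is odd. In that case $g$ is diagonal and non-scalar on $U'$, and $x=u_k\otimes f$ with $k$ determined by $g$.
\item If $U$ is even, then $g|_U=ps$, where $s$ is a reflection and the scalar $p$ depends only on $U,U'$. Moreover $x=w\otimes f$, where $g(w)=pw$ and $f$ defines the reflecting hyperplane of $s$.
\item If $U=U'$ is odd, then $g$ is non-scalar on $U$. Either $x$ is mystic, or $x=u_k\otimes f$, where $u_k$ is the only generator with $g(u_k)=-u_k$.
\end{enumerate}

For a component $C$, let $K_C=[G_C,G_C]$, and let $V_C$ be the sum of the nontrivial irreducible $K_C$-submodules of $V$. Let $V_0$ be the fixed space of $[G,G]=\prod K_C$.

\begin{lemma}\label{lem.sep}
Let $x$ be an element of degree $g$ of a summand outside $C$. Then $x$ kills $V_C$, its image is fixed by $K_C$, and $g$ is scalar on every piece meeting $V_C$. Consequently $V=V_0\oplus\bigoplus_CV_C$. An odd piece of dimension at least three meets $V_0$ in dimension at most one.
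\end{lemma}

\begin{proof}
The group $G_C$ acts on $x$ by a character, so its actions on $V/\ker x$ and $\im x$ agree up to that character. We claim that these actions are abelian. This is clear if $x$ has rank one. If $x$ is mystic, it holds because $G_C$ commutes with $g$. By (P2)--(P4), in the remaining case the domain $U$ is odd and the target $U'$ is even. The degrees of the summands of $C$ with domain $U'$ are diagonal on $U$, and all other degrees are scalar on $U'$. The claim follows, and with it the first two assertions.

Let $P$ be a piece meeting $V_C$. If $P$ is even or two-dimensional, then it is irreducible and lies in $V_C$. So it is neither the domain nor the target of $x$, and (P1) applies.

Now let $P$ be any odd piece of dimension $d\geq3$. The image of $G$ in $S_d$ is transitive and generated by transpositions, so it is $S_d$. Hence the support of some summand maps onto the transpositions, and $G_{C'}$ maps onto $S_d$ for some component $C'$. Every element of $G$ that centralizes $G_{C'}$ is scalar on $P$. Thus $P$ meets $V_C$ only for $C=C'$, and the third assertion follows. Finally, $K_{C'}$ is transitive on the coordinate lines of $P$, so its fixed space has dimension at most one.
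\end{proof}

Recall that $G_{16}\subset\GL(U)$, where $\dim U=2$, is the direct product of the fifth roots of unity and $\SL_2(\mathbb F_5)\subset\SL(U)$.

\begin{lemma}\label{lem.g16}
Let $\lambda$ be a primitive fifth root of unity, and $X$ the class of reflections of determinant $\lambda\inv$ in $G_{16}$. Let $f_s\in U^*$ define the reflecting hyperplane of $s$. Then the Yetter--Drinfeld module $M=\bigoplus_{s\in X}\kk f_s$, with $f_s$ of degree $s$, has infinite-dimensional Nichols algebra.
\end{lemma}

\begin{proof}
The module $M$ is monomial, with roots of unity as coefficients. Reduction modulo a prime above $3$ can only lower the ranks of the quantum symmetrizers. So it suffices to prove the claim over $\overline{\mathbb F}_3$.

Let $a\in G_{16}$ have order three and centralizer $Z$. By \cite[Section 2]{AAHLRV}, there is a linear braided monoidal functor $\mathbf S$ from Yetter--Drinfeld modules over $G_{16}$ to super Yetter--Drinfeld modules over $Z$. It discards the degrees outside $Z$. In the other degrees it turns Jordan blocks of $a$ of sizes $1,2,3$ into an even line, an odd line, and zero, respectively. Here $Z$ is generated by $a$ and the scalars, so $\mathbf S(M)=0$. Hence $\mathbf S(\cB^2(M))$ is primitive in the graded Hopf algebra $\mathbf S(\cB(M))$.

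Up to a scalar, $X$ is a class of unipotent elements of $\SL_2(\mathbb F_5)$, so it contains $s\neq s'$ with $ss's=s'ss'$. This element $r$ is non-scalar and has scalar square, so $(ss')^3=r^2=-\det r=-\lambda^{-3}$. We take $a=-\lambda ss'$, which has order three and lies in $\SL_2(\mathbb F_5)$. Since $s\cdot f_s=\lambda f_s$, the vector $y=f_s\otimes f_{s'}$ satisfies
\[c^2(y)=\lambda^{-2}ss'\cdot y=a\cdot y,\qquad c^3(y)=\lambda^{-3}\,r\cdot f_{s'}\otimes r\cdot f_s=-y.\]
The last equality holds because $r$ interchanges the lines of $f_s$ and $f_{s'}$, and $r^2$ acts on $M$ by $-\lambda^3$.

Thus $y,c(y),c^2(y)$ span a Jordan block of $a$ of size three, on which $1+c$ has one-dimensional kernel. This gives a direct summand of $\cB^2(M)$ over $Z$, of degree $-\lambda\inv a$, which is a Jordan block of size two. As $a$ is conjugate to $a\inv$, there is another of degree $-\lambda\inv a\inv$. Their images under $\mathbf S$ are two odd lines, on which $a$ acts trivially and $-\lambda\inv$ acts by $\lambda^2$. The braiding on their sum is $-\lambda^2$ times the flip, and $-\lambda^2$ has order ten. This braiding has Cartan type with both off-diagonal entries $-8$, so its Nichols algebra is infinite-dimensional \cite{WH}. Hence so are $\mathbf S(\cB(M))$ and $\cB(M)$.
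\end{proof}

The next proof restricts to small reflection subgroups, as is done for Coxeter groups in \cite{CM}. We refer to \cite{LT} for the Shephard--Todd classification and the inclusions used.

\begin{lemma}\label{lem.simple}
Let $C$ be a simple component with $G_C$ not solvable. Then $\dim C=10$ and $\dim V_C\geq4$. Moreover, $V_C$ is an even piece or lies in an odd piece of dimension five.
\end{lemma}

\begin{proof}
Let $X$ be the support of $C$, and $U$ its domain. Outside $U$ the group $G_C$ is diagonal, so the elements of $X$, being conjugate, agree there. Hence $X$ embeds in $\GL(U)$ and $V_C\subset U$. If $U$ is even, then by (P3) and Lemma \ref{lem.sep}, $X$ is a scalar multiple of a class of reflections generating an irreducible non-solvable group $\Gamma$.

Suppose that $U$ is odd or that $\Gamma$ belongs to the infinite family $G(m,e,d)$. Then $G_C$ maps onto some $S_d$, $d\geq5$, with abelian kernel, and $X$ maps onto the transpositions. Restrict $C$ to the degrees lying over $S_4$, which generate a solvable group. Each simple summand of the restriction has support of size divisible by six, and no two of these supports commute. By (N1) there is one summand, and by (N2) it has dimension six. So $X$ maps bijectively to the transpositions and $\dim C=\binom d2$. By (N3), $d=5$. The assertions follow, using Lemma \ref{lem.sep} when $U$ is odd.

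Otherwise $\Gamma$ is exceptional. Being generated by one class of reflections, it has one orbit of hyperplanes, and $X$ corresponds to all reflections with a given determinant. The possibilities other than $G_{16}$ are excluded by restriction to a reflection subgroup, as follows.
\begin{center}
\begin{tabular}{|l|l|l|c|}\hline
$\Gamma$&subgroup&restricted support&contradicts\\\hline
$G_{20}$&$G_5$&non-commuting classes of sizes $4,4$&(N1)\\
$G_{24}$&$B_3$&non-commuting classes of sizes $3,6$&(N1)\\
$G_{22},G_{23},G_{27},G_{30}$&$I_2(5)$&$\Aff(5,4)$&(N2)\\
$G_{32}$&$G_{25}$&one class of size $12$&(N2)\\
$G_{29},G_{31},G_{33},\dots,G_{37}$&$D_4$&one class of size $12$&(N2)\\\hline
\end{tabular}
\end{center}
Let $\Gamma=G_{16}$. If the target of $C$ is $U$, two commuting elements of $X$ give opposite arrows with the same label of order five, contrary to Lemma \ref{lem.adm}. Otherwise (P3) shows that $C$ contains the braided vector space of Lemma \ref{lem.g16}, which is again impossible.
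\end{proof}

\begin{lemma}\label{lem.comp}
Let $C$ be a non-abelian component, and $n=\dim V_C$, so that $n\geq2$.
\begin{enumerate}
\item If $n\geq3$, then $\dim C\leq3(n-1)$, unless $n=4$ and $C$ is as in Lemma \ref{lem.simple}.
\item If $n=2$, then $\dim C\leq8$. If also $\dim C>6$, we call $C$ {\sf heavy}. In that case $V_C$ is a piece, two degrees of $C$ commute if they commute on $V_C$, and $C$ is of type \textup{(N1b)} with two unlinked two-dimensional summands.
\item If $n=2$ and $V_0=0$, then $\dim C\leq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the support is $\Aff(r,e)$ as in (N2), with $r=5$ or $7$, then $K_C$ is cyclic of order $r$. Its nontrivial characters are permuted transitively by $G_C$, so $n\geq r-1$. Together with (N2) and Lemma \ref{lem.simple}, this proves (1) and (2) for simple $C$.

Let $C$ be non-simple with $\dim C>6$, so of type (N1b). Every piece $U$ meeting $V_C$ is a plane. Indeed, if $U$ is odd, some support maps onto the transpositions of its coordinates. If $U$ is even, the functionals $f$ of a summand with domain $U$ span $U^*$. In particular $n$ is even.

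For a class $\{g,g'\}$, every nontrivial commutator of $g$ or $g'$ with another element is $(g'g\inv)^{\pm1}$. By connectedness, all nontrivial commutators of degrees of $C$ generate the same cyclic group, which must be nontrivial on $U$. So two degrees commute if they commute on $U$. Commutation is transitive on the non-scalar elements of $\GL_2$. Hence the Dynkin diagram in (N1b) contains no path with four vertices. It is therefore $A_3$ or $D_4$, and $\dim C\leq8$. This proves (1) and (2).

In (3), Lemma \ref{lem.sep} shows that $U=V_C$ is a piece and is the domain and target of every summand of $C$. So $G_C\subset\GL(U)$, and no degree is central. We claim:
\begin{quote}
If distinct degrees $g,g'$ are conjugate and commute, then $g^2$ is central and no third degree of $C$ commutes with $g$.
\end{quote}
If $g$ is mystic, then $g^2=-1$, and a degree commuting with $g$ is mystic, hence $\pm g$. Otherwise the degrees commuting with $g$ are those of labelled arrows between its two eigenlines. An element conjugating $g$ to $g'$ reverses these arrows and preserves their labels. By Lemma \ref{lem.adm} all labels are $-1$, so the degrees are $\pm\diag(1,-1)$. This proves the claim.

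Suppose $\dim C\geq5$. The claim excludes both cases of (N1), as well as the class of $4$-cycles. By the first paragraph and Lemma \ref{lem.simple}, only the transpositions of $S_4$ remain. But then the commuting degrees corresponding to $(1\,2)$ and $(3\,4)$ generate a non-cyclic finite diagonalizable subgroup of $\PGL_2$, which is impossible.
\end{proof}

\subsection{The abelian components}\label{sec.ab}
Let $W_0$ be the sum of the abelian components. Its degrees are central and $[G,G]$ acts trivially on it, so each of its summands is spanned by one element $x$, of degree $g$ say. A central element of $G$ is scalar on every odd piece of dimension at least three, and on every odd plane on which it is diagonal. By Lemma \ref{lem.sep}, (P2), and (P4), there are two possibilities. Either $x$ is mystic on an odd plane in $V_0$, or $x=u_k\otimes f$, where the target $\kk u_k$ is a line and $f$ is an eigenvector of $G$.

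We regard the elements of the second kind as the arrows of a quiver with $\dim V_0$ vertices, as follows. Let $u_j$ be a generator in the domain of $x$.
\begin{itemize}
\item A line gives one vertex. The elements with this domain are labelled arrows.
\item An odd piece of dimension at least three that meets $V_0$ gives one vertex. Here $f$ is unique up to a scalar, $g=-p_{kj}$ on the piece, and the label is $-1$.
\item An odd plane $P\subset V_0$ gives two vertices. There are exactly two $G$-stable lines $\kk f_1,\kk f_2$ in $P^*$. If $f=f_r$, then the label is $-1$, $f_rg=-p_{kj}f_r$, and $f_{3-r}g=\pm p_{kj}f_{3-r}$. We say that $x$ has {\sf type} $(r,\pm)$. Types $(1,+)$ and $(2,-)$ start at the first vertex, and types $(1,-)$ and $(2,+)$ at the second.
\end{itemize}
In each case $g(u_l)=p_{kl}p_{lj}u_l$ outside the domain. So \eqref{eq.edge} remains valid, except for two arrows whose domain is the same odd plane. For these, the same computation gives $\tq=-1$ if they start at the same vertex and have different types, and $\tq=1$ otherwise.

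This quiver is admissible. Indeed, no arrow enters a vertex coming from an odd piece, so in view of Lemma \ref{lem.adm} we need only check (Q3) and (Q4) at such a vertex. An arrow leaving it is determined by its end and, for a plane, its type. If both types occur, the arrows span a complete bipartite graph, so there are at most four by (D3).

A mystic element of $W_0$ on $P$ has $\tq=\pm\sqrt{-1}$ with every arrow with domain $P$, so there are at most three such arrows. There are at most two mystic elements on $P$, since their degrees commute. Let $Q$ be the quiver left after deleting all planes that carry a mystic element of $W_0$, and let $t'$ be its number of vertices. Each deleted plane accounts for at most five dimensions of $W_0$.

\begin{lemma}\label{lem.heavy}
If there is a heavy component and $t'\leq4$, then $t'\geq2$ and $Q$ has at most $4(t'-2)$ arrows.
\end{lemma}

\begin{proof}
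Let $C$ be heavy, $U=V_C$, and $M_1,M_2$ two unlinked two-dimensional summands. Their four degrees commute and are non-scalar on $U$. So they share two eigenlines, which $G_C$ interchanges. Add two vertices for $U$ to the quiver of $W_0$. If $U$ is odd and these degrees are not diagonal, treat $U$ like an odd plane in $V_0$. Otherwise treat its two eigenlines as lines.

By (P1), $U$ is the domain or the target of $M_i$. The other piece involved, if there is one, meets $V_0$ by Lemma \ref{lem.sep}. If that piece is the target, it is a line by (P2), since an element of $G_C$ that is diagonal on an odd piece meeting $V_0$ is scalar there. If it is the domain, then by (P2), $U$ is odd and $M_i$ is spanned by maps $u_k\otimes f$. When this domain is an odd plane, $f$ is a multiple of $f_1$ or $f_2$. Inde, a degree that is non-diagonal on the plane is diagonal on $U$, so it commutes with the degrees of $M_i$ and preserves $\kk f$.

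Thus $M_i$ is spanned by one of the following, with label $-1$:
\begin{enumerate}[label=(\alph*)]
\item two opposite arrows, or two mystic elements, on $U$;
\item two arrows from the vertices of $U$ to a line $k_i$;
\item two arrows from a vertex $k_i$ to the vertices of $U$.
\end{enumerate}
Adjacency is given by the rules above, and no element of $M_i$ is adjacent to an element of $M_{3-i}$ or $W_0$. There is only one candidate for a pair of kind (a), and it is adjacent to any pair of the other kinds. Pairs of kinds (b) and (c) are also adjacent. So $M_1$ and $M_2$ are both of kind (b) or both of kind (c). Moreover $k_1\neq k_2$, because non-adjacent parallel arrows of label $-1$ coincide. Neither $k_i$ belongs to a deleted plane.

In case (b), $k_1$ and $k_2$ are sinks of $Q$, and Proposition \ref{prop.count} applies. In case (c), no arrow of $Q$ enters $k_i$. All arrows leaving it have label $-1$ and the same type, so no two are parallel. Thus at most $2(t'-2)$ arrows touch $k_1$ or $k_2$. There are at most $R(2)=3$ others if $t'=4$, and none if $t'<4$.
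\end{proof}

\subsection{The bound and its sharpness}

\begin{theorem}\label{thm.affine}
Let a finite-dimensional pointed Hopf algebra $H$ act linearly and inner faithfully on $A=\qas$. Then $\rank H\leq R(t)$, unless $\rank H=4$ and $A=\kk_{\pm1}[u_1,u_2]$, or $\rank H=10$ and $A=\kk[u_1,u_2,u_3,u_4]$.
\end{theorem}

\begin{proof}
Let $\theta$ be the number of arrows of $Q$. Suppose that there is a heavy component. By Lemmas \ref{lem.sep} and \ref{lem.comp}, $\dim W\leq\theta+4(t-t')$. This is at most $R(t)$, by Lemma \ref{lem.heavy} if $t'\leq4$ and by Proposition \ref{prop.count} if $t'\geq5$.

Otherwise every non-abelian component has $\dim C\leq3\dim V_C$. If $t'\geq1$, then $\dim W\leq R(t')+3(t-t')\leq R(t)$. If $t'=0$ and $V_0\neq0$, there are no lines, so $W_0$ is spanned by at most $\dim V_0$ mystic elements. Then $\dim W\leq3t-2\dim V_0\leq3t-4$.

Finally, let $V_0=0$, so that $W_0=0$. By Lemma \ref{lem.comp}, each component has $\dim C\leq3\dim V_C-2$, with equality only if $(\dim V_C,\dim C)$ is $(2,4)$ or $(4,10)$. Hence $\dim W\leq3(t-1)$ unless $W$ is a single component of one of these two kinds. Then $V$ is a single piece, which is even in the second case by Lemma \ref{lem.simple}.
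\end{proof}

\begin{example}\label{ex.sharp}
Let all $p_{ij}$ be roots of unity, and let $\zeta$ and $\omega$ have orders four and three. We compute three Dynkin diagrams using \eqref{eq.edge}.
\begin{enumerate}
\item Take the $3(t-1)$ arrows $(j\to1;\lambda)$ with $j\geq2$ and $\lambda\in\{\zeta,-1,\zeta\inv\}$. The diagram consists of $t-1$ paths with vertex labels $\zeta,-1,\zeta\inv$ and edge labels $\zeta\inv,\zeta$. These are of super type $A$.
\item Take the $4(t-2)$ arrows $(j\to i;\omega^{\pm1})$ with $i\leq2<j$. The diagram consists of $2(t-2)$ copies of Cartan type $A_2$.
\item Take the $\lfloor t^2/4\rfloor$ arrows $(j\to i;-1)$ with $i\leq t/2<j$. The diagram has no edges, so this is a quantum linear space.
\end{enumerate}
In each case the Nichols algebra is finite-dimensional \cite{H}, and the $g_a$ generate a finite group. No two arrows are consecutive, so Lemma \ref{lem.realize} applies. Hence $R(t)$ is attained.

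Note that (2) exceeds $2(t-1)$ for $t\geq4$, even when all parameters and labels have order at least three.
\end{example}

\begin{example}\label{ex.four}
Let $G=S_5$ act on $V=\kk^5/\kk(e_1+\dots+e_5)$, and let $A$ be the symmetric algebra of $V$. For a transposition $s_{ij}$, put $x_{ij}=-x_{ji}=(e_i+e_j)\otimes(e_i^*-e_j^*)\in\Der'_{s_{ij}}$. These span a ten-dimensional Yetter--Drinfeld module $W$. For distinct indices, the elements
\[x_{ij}^2,\qquad x_{ij}x_{kl}-x_{kl}x_{ij},\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}+1-s_{ij}s_{jk}\]
of $T(W)\#\kk G$ are skew-primitive and kill $V$. Deformed relations of this form appear in \cite{GG}. Their leading terms define the Fomin--Kirillov algebra on five letters, which is finite-dimensional \cite{FK}. By Lemma \ref{lem.realize}, rank $10$ is attained.
\end{example}

\begin{example}\label{ex.two}
Let $A=\kk[u_1,u_2]$, and let $G$ be dihedral of order eight. Number its reflections $s_i$, $i\in\ZZ/4$, so that $s_is_js_i=s_{2i-j}$. Let $\varrho$ be a rotation of order four, and $\epsilon=\varrho^2$. The maps $x_i=\varrho(1-s_i)\in\Der'_{s_i}$ span a module $W$ with $s_ix_js_i=-x_{2i-j}$. The following elements of $T(W)\#\kk G$ are skew-primitive and kill $V$:
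\[x_i^2,\qquad x_ix_{i+2}+x_{i+2}x_i+2(1-\epsilon),\qquad\textstyle\sum_ix_ix_{i\pm1}+4(1-s_0s_{\pm1}).\]
Put $X=x_0x_1+x_1x_0$ and $Y=x_0x_3+x_3x_0$. Expanding coproducts modulo the elements above shows that
\[X^2+4X+2(1-\epsilon)\in P_{\epsilon,1},\qquad XY+YX+4(X+Y)+4(1-\epsilon)\in P_{1,1}.\]
These also kill $V$, on which $X=Y=-2$ and $\epsilon=-1$.

To see that the quotient is finite-dimensional, put $a_\pm=x_0\pm x_2$ and $b_\pm=x_1\pm x_3$, and pass to leading terms. The quadratic relations say that these four elements have square zero, and that $a_+,b_-$ commute up to sign with $a_-,b_+$. The quartic relations then say that $(a_\pm b_\mp+b_\mp a_\pm)^2=0$. So the $x_i$ generate an algebra of dimension at most $8^2$; compare the Nichols algebra of dimension $64$ in \cite{MS}. Lemma \ref{lem.realize} gives a Hopf algebra $H$ of rank four.

Now twist the coproduct of $H$ by a nondegenerate cocycle on the character group of $\langle s_0,s_2\rangle$. This turns $A$ into $\kk_{-1}[u_1,u_2]$. The alternating bicharacter of the cocycle is $G$-invariant, so $\kk G$ remains cocommutative and is again a group algebra. The Hopf ideals and the coradical filtration of $H$ are unchanged. Thus rank four is attained on $\kk_{-1}[u_1,u_2]$ as well.
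\end{example}

\section{Quantum matrix algebras}

Let $A=\qmn$ with $q\neq\pm1$, and assume $N\geq3$ until Example \ref{ex.matrix}. Let $\cH$ be the torus of automorphisms $Y_{ij}\mapsto\alpha_{ij}Y_{ij}$ with $(\alpha_{ij})$ of rank one. Let $\tau$ be transposition, and let $\rho\colon\cO_{q\inv}(M_N(\kk))\to A$ be the isomorphism $Y_{ij}\mapsto Y_{N+1-i,N+1-j}$.

Consider the following pairs with $g_j\in\cH$ and $x_j\in\Der_{g_j}$, taken from \cite[Section 4]{CG}. Each $x_j$ kills the generators not listed.
\begin{align*}
x_j(Y_{k,j+1})&=Y_{kj}\ \text{ for all }k,& g_j(Y_{km})&=q^{\delta_{mj}-\delta_{m,j+1}}Y_{km}&&(1\leq j<N),\\
x_N(Y_{11})&=Y_{1N},& g_N(Y_{km})&=q^{-2\delta_{k1}-\delta_{m1}+\delta_{mN}}Y_{km}.
\end{align*}
Transporting this family by $1,\tau,\rho,\tau\rho$, with $q\inv$ in place of $q$ for the last two, gives four disjoint {\sf standard families}. Cline and Gaddis show that these account for all generalized Taft actions with label of order at least three. We need the statement without that restriction. In this section, $\Der_g$ is defined as before for $g$ of any order.

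\begin{lemma}\label{lem.matder}
Let $g\in\cH$, and let $0\neq x\in\Der_g$ be an $\cH$-weight vector of nontrivial weight. After rescaling $x$, the pair $(g,x)$ belongs to a standard family.
\end{lemma}

\begin{proof}
Suppose that the weight changes both row and column. Then $x$ sends one generator $Y_{ij}$ to a multiple of $Y_{kl}$, with $k\neq i$ and $l\neq j$, and kills the others. By the last relation in \eqref{eq.mat}, $Y_{ij}$ is not the entry $b$ or $c$ of any submatrix. So, up to $\rho$, it is $Y_{11}$. The relations of $Y_{11}$ with $Y_{12}$, $Y_{21}$, and $Y_{33}$ now force $Y_{kl}$ to commute with each of them up to a scalar. The first two conditions give $k=l=2$, and then the third fails.

Up to $\tau$ and $\rho$, we may thus assume that $x(Y_{ij})=\gamma_iY_{il}$ for fixed $j<l$, and that $x$ kills the other columns. Apply $x$ to \eqref{eq.mat} for rows $i<k$ and columns $j,l$. Writing $\alpha_a,\dots,\alpha_d$ for the eigenvalues of $g$, we get
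\begin{gather*}
\gamma_i(1-q\alpha_b)=\gamma_k(1-q\alpha_b)=\gamma_k(1-q\alpha_d)=\gamma_k(\alpha_a-q)=0,\\
\gamma_i(1-q\alpha_c)=-q\hat q\gamma_k,\qquad\gamma_i(1-q\inv\alpha_d)=\hat q\alpha_b\gamma_k.
\end{gather*}
If $\gamma_k\neq0$, then $\gamma_i=\gamma_k$ and $(\alpha_a,\alpha_b,\alpha_c,\alpha_d)=(q,q\inv,q,q\inv)$. If $\gamma_k=0\neq\gamma_i$, then this tuple is $(q^{-3},q\inv,q\inv,q)$. After rescaling, $\gamma_1=\dots=\gamma_r=1$ for some $r$, and the other $\gamma_i$ vanish.

Next apply $x$ to the last relation of \eqref{eq.mat} for rows $i<k$, column $j$, and a third column $m$. When $\gamma_k=0\neq\gamma_i$, the case $m<j$ gives $Y_{il}Y_{km}=0$, and the case $m>l$ makes $Y_{il}$ and $Y_{km}$ commute up to a scalar. Both are false, so $r<N$ implies $(j,l)=(1,N)$. When $\gamma_k\neq0$, the case $j<m<l$ makes $Y_{im}Y_{kl}$ a multiple of $Y_{il}Y_{km}$. This is also false, so $r>1$ implies $l=j+1$.

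Since $N\geq3$, either $r=1$ and $x=x_N$, or $r=N$ and $x$ is the transport of $x_{N-j}$ by $\rho$. Finally, the relation between $Y_{1j}$ and $Y_{1m}$ gives $\alpha_{1m}=q^{-2}$ for $j<m<l$, and $\alpha_{1m}=1$ for the other $m\neq j,l$. This determines $g$ as claimed.
\end{proof}

The first assertion of the next lemma is known; see \cite{Jin} for graded automorphisms in the multiparameter setting. We include a short proof.

\begin{lemma}\label{lem.tau}
The graded automorphism group of $A$ is $\cH\rtimes\langle\tau\rangle$. If $g\in\cH\tau$, then $\Der_g=\kk(1-g)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.matder}, $\Der_1$ consists of diagonal maps, and its weight spaces in $V$ are the lines $\kk Y_{ij}$. So every graded automorphism permutes these lines. For generators, $yy'=qy'y$ holds exactly when $y'$ follows $y$ in a row or a column. The only permutations preserving this relation are the identity and transposition. A diagonal automorphism lies in $\cH$ by \eqref{eq.mat}.

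Let $g\in\cH\tau$ and $x\in\Der_g$. The elements $b=Y_{1N}$ and $c=Y_{N1}$ are normal, and the quotients of $A$ by either or both are iterated Ore extensions, hence domains. Write $g(b)=\alpha c$, and $by=\phi_yyb$ for each generator $y$. Applying $x$ gives
\[\alpha c\,x(y)+x(b)y=\phi_y\bigl(g(y)x(b)+x(y)b\bigr).\]
Take $y=Y_{12}$ and reduce modulo $(b,c)$. Since $y$ and $g(y)$ have different $\cH$-weights, comparing highest weights shows that $x(b)\in\kk b+\kk c$. Subtracting a multiple of $1-g$, we may assume that $x(b)=\gamma c$. Then, for every generator $y$ and suitable scalars $\kappa_y$,
\[c\bigl(\alpha x(y)+\gamma y-\gamma\kappa_yg(y)\bigr)=\phi_yx(y)b.\]
Hence $x(y)\in\kk c$, and the expression in parentheses lies in $\kk b$. Taking $y=Y_{12}$ gives $\gamma=0$. Then $x(y)\in\kk b\cap\kk c=0$ for all $y$.
\end{proof}

\begin{theorem}\label{thm.matrix}
Let a finite-dimensional pointed Hopf algebra $H$ act linearly and inner faithfully on $\qmn$, where $q\neq\pm1$ and $N\geq3$. Then $\rank H\leq4(N-1)$.
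\end{theorem}

\begin{proof}
By Lemmas \ref{lem.embed} and \ref{lem.tau}, the support of $W$ lies in $\cH$. Maps of trivial weight have label $1$. So by Lemma \ref{lem.matder}, $W$ is isomorphic, over the group generated by its support, to the span of some of the $4N$ standard pairs.

The Dynkin diagram of $x_1,\dots,x_N$ is an $N$-cycle with vertex labels $q^2$ and edge labels $q^{-2}$. This contradicts (D2) if $N=3$, and (D3) if $N\geq4$. By symmetry, at least one member of each of the four families is missing.
\end{proof}

\begin{example}\label{ex.matrix}
Let $q\neq\pm1$ be a root of unity and $N\geq2$. Let $\mathfrak u$ be the Hopf subalgebra generated by the $E_j,F_j,K_j$ in Lusztig's quantum group of $\mathfrak{sl}_N$ at $q$. It is pointed and finite-dimensional \cite{L}. The well-known action of $\mathfrak u\otimes\mathfrak u$ on rows and columns makes $\qmn$ a module algebra. The $4(N-1)$ skew-primitive elements $E_j$ and $F_jK_j$ of the two factors act by linearly independent maps, with labels $q^{\pm2}$. So the inner faithful quotient has rank at least $4(N-1)$.

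Thus Theorem \ref{thm.matrix} is sharp. For $N=2$, the example shows that the bound $3$ of \cite{CG} does not extend to pointed Hopf algebras.
\end{example}

\section{Additional results}\label{sec.add}

We return to $A=\qas$, with $\bp$ arbitrary and $t\geq2$. The first result extends the bound of \cite{CG} to a large class of pointed Hopf algebras. The second removes the restrictions on the parameters for quantum linear spaces.

\begin{proposition}
Let a finite-dimensional pointed Hopf algebra $H$ act linearly and inner faithfully on $A$. If $|G(H)|$ is prime to $6$, then $\rank H\leq2(t-1)$.
\end{proposition}

\begin{proof}
The groups $G_C$ in (N1), (N2), and Lemma \ref{lem.simple} all have even order, and an odd piece also requires an element of even order. So all pieces are lines, and $W$ is spanned by labelled arrows whose labels have order prime to $6$.

Two arrows with the same start and the same label $\lambda$ would give Cartan type with both off-diagonal entries $2-\ord\lambda\leq-3$, which is not finite. So three arrows with the same start would have distinct labels. By (D2) they would form a path whose ends have inverse labels. By the rank three table of \cite{H}, this path has Cartan type $A_3$, $B_3$, or $C_3$. Its end labels are then $\lambda,\lambda$ or $\lambda,\lambda^2$, and these are not inverse.

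Hence $d^+\leq2$ everywhere. A strongly connected component with $k$ vertices that no arrow leaves accounts for $2(k-1)$ arrows. So there are at most $2(t-1)$ in all.
\end{proof}

\begin{proposition}
Let the bosonization of a quantum linear space of rank $\theta$ act linearly and inner faithfully on $A$. Then $\theta\leq\max\{2(t-1),\lfloor t^2/4\rfloor\}$. If no label is $-1$, then $\theta\leq2(t-1)$. Both bounds are attained when the $p_{ij}$ are roots of unity.
\end{proposition}

\begin{proof}
Here $W=W_0$ and the Dynkin diagram has no edges. In the notation of Section \ref{sec.ab}, each deleted plane therefore accounts for at most two dimensions of $W$. Let $Q$ have $z$ sinks. By (Q1) and (Q2), each inner vertex has $d^+=1$, and every arrow leaving a source ends at a sink. If $z=0$, it follows that $\theta\leq t$.

Arrows with the same start have pairwise inverse labels. So either there are at most two of them, or they all have label $-1$ and distinct ends. For $z\geq1$ this gives $\theta\leq(t-z)\max\{2,z\}$, and $\theta\leq2(t-z)$ if no label is $-1$. The bounds are attained by Example \ref{ex.sharp}(3) and by the arrows $(j\to1;\lambda^{\pm1})$ of \cite{CG}.
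\end{proof}

\section{Questions and remarks}\label{sec.ques}

Proposition \ref{prop.nonab} and Lemma \ref{lem.g16}, and with them the preprints \cite{AHV,AAHLRV}, are needed only when $\bp$ has twins. The twin-free case and Theorem \ref{thm.matrix} use no classification other than \cite{H}.

We have not found the optimal bound for $2\times2$ quantum matrices. Both Lemma \ref{lem.matder} and the second part of Lemma \ref{lem.tau} use $N\geq3$, and \cite{CG} exhibits additional skew derivations when $N=2$.

\begin{question}
What is the largest rank of a finite-dimensional pointed Hopf algebra acting linearly and inner faithfully on $\cO_q(M_2(\kk))$, and how does it depend on the order of $q$?
\end{question}

Theorem \ref{thm.affine} holds for every $\bp$, but the examples attaining it require the $g_a$ to have finite order.

\begin{question}
What is the largest rank for $\qas$ when only some of the $p_{ij}$ are roots of unity?
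\end{question}

\begin{thebibliography}{99}

\bibitem{AAHLRV} N.~Andruskiewitsch, I.~Angiono, I.~Heckenberger, S.~Lentner, C.~Reiher, and L.~Vendramin. Higher Fomin--Kirillov algebras are infinite-dimensional. arXiv:2610.10144.

\bibitem{AHV} N.~Andruskiewitsch, I.~Heckenberger, and L.~Vendramin. Pointed Hopf algebras of odd dimension and Nichols algebras over solvable groups. arXiv:2411.02304.

\bibitem{AS} N.~Andruskiewitsch and H.-J. Schneider. Pointed Hopf algebras. In \emph{New directions in Hopf algebras}, MSRI Publ. 43, pages 1--68, 2002.

\bibitem{CM} G.~Carnovale and G.~Maret. Twist equivalence for Nichols algebras over Coxeter groups. arXiv:2407.09125.

\bibitem{CG} Z.~Cline and J.~Gaddis. Actions of quantum linear spaces on quantum algebras. \emph{J. Algebra}, 556:246--286, 2020. arXiv:1908.05248.

\bibitem{EN} P.~Etingof and C.~Negron. Pointed Hopf actions on central simple division algebras. arXiv:1907.07822.

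\bibitem{EW} P.~Etingof and C.~Walton. Finite dimensional Hopf actions on algebraic quantizations. \emph{Algebra Number Theory}, 10:2287--2310, 2016.

\bibitem{FK} S.~Fomin and A.~N. Kirillov. Quadratic algebras, Dunkl elements, and Schubert calculus. In \emph{Advances in geometry}, Progr. Math. 172, pages 147--182, 1999.

\bibitem{GW} J.~Gaddis and R.~Won. Pointed Hopf actions on quantum generalized Weyl algebras. arXiv:2102.00320.

\bibitem{GWY} J.~Gaddis, R.~Won, and D.~Yee. Discriminants of Taft algebra smash products and applications. \emph{Algebr. Represent. Theory}, 22:785--799, 2019.

\bibitem{GG} G.~A. Garc\'ia and A.~Garc\'ia Iglesias. Finite-dimensional pointed Hopf algebras over $\mathbb S_4$. \emph{Israel J. Math.}, 183:417--444, 2011.

\bibitem{H} I.~Heckenberger. Classification of arithmetic root systems. \emph{Adv. Math.}, 220:59--124, 2009.

\bibitem{HV1} I.~Heckenberger and L.~Vendramin. The classification of Nichols algebras over groups with finite root system of rank two. \emph{J. Eur. Math. Soc.}, 19:1977--2017, 2017.

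\bibitem{HV2} I.~Heckenberger and L.~Vendramin. A classification of Nichols algebras of semisimple Yetter--Drinfeld modules over non-abelian groups. \emph{J. Eur. Math. Soc.}, 19:299--356, 2017.

\bibitem{Jin} H.~Jin. Graded automorphism of multiparameter quantum matrix algebra. arXiv:2610.39366.

\bibitem{Jo} D.~A. Jordan. Skew derivations of quantum tori and quantum spaces. arXiv:2405.10848.

\bibitem{KKZ} E.~Kirkman, J.~Kuzmanovich, and J.~J. Zhang. Shephard--Todd--Chevalley theorem for skew polynomial rings. \emph{Algebr. Represent. Theory}, 13:127--158, 2010.

\bibitem{KR} L.~Krop and D.~E. Radford. Finite-dimensional Hopf algebras of rank one in characteristic zero. \emph{J. Algebra}, 302:214--230, 2006.

\bibitem{LT} G.~I. Lehrer and D.~E. Taylor. \emph{Unitary reflection groups}. Cambridge University Press, 2009.

\bibitem{L} G.~Lusztig. Quantum groups at roots of 1. \emph{Geom. Dedicata}, 35:89--113, 1990.

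\bibitem{MS} A.~Milinski and H.-J. Schneider. Pointed indecomposable Hopf algebras over Coxeter groups. In \emph{New trends in Hopf algebra theory}, Contemp. Math. 267, pages 215--236, 2000.

\bibitem{WH} J.~Wang and I.~Heckenberger. Rank 2 Nichols algebras of diagonal type over fields of positive characteristic. \emph{SIGMA}, 11:011, 2015.

\bibitem{WZZ} W.~Wu, S.~Zhang, and Y.-Z. Zhang. Finite dimensional Nichols algebras over finite cyclic groups. arXiv:1201.2064.

\end{thebibliography}

\end{document}
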